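\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\lra}{\longrightarrow}
\newcommand{\noi}{\noindent}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\pconngenus}{p\text{-}\textnormal{conn.\,genus}}

\begin{document}

\title{A Short Proof of the Connecting Genus Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Lazarsfeld and Moretti proved that curves joining $p$ general points of a smooth projective $n$-fold $X$ with $\kappa(X)\ge 0$ have genus at least $(n-1)p-(n-2)$, the bound being strict when $X$ is of general type. We derive their theorem, in its sharp form involving the canonical degree, by counting global sections in one exact sequence. The argument needs no determinants, vanishing sequences or appeal to Clifford's theorem, and it gives an inequality that holds on every smooth projective variety.
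\end{abstract}

\maketitle

\setlength{\parskip}{.1in minus .03in}

\section*{Introduction}

Our aim in this note is to give a quick proof of the theorem of Chen, Lazarsfeld and Moretti \cite{CLM} on the genus of curves through many general points of a variety.

Throughout, $X$ is a smooth complex projective variety of dimension $n\ge 2$, and $p\ge 2$ is an integer. Following \cite{CLM}, call a family of curves on $X$ \textit{$p$-connecting} if a general $p$-tuple of points of $X$ lies on one of its members, and write $\pconngenus(X)$ for the smallest geometric genus that occurs in such a family. The statement to be proved combines Theorem B of \cite{CLM} with its refinement, Theorem 1.2 of that paper.

\begin{theoremalpha}[Chen--Lazarsfeld--Moretti]\label{ThmA}
Suppose that $\kappa(X)\ge 0$. If $f:C\lra X$ is a general member of a $p$-connecting family of curves of genus $g$, then
\[
2g-2\ \ge\ 2(n-1)(p-1)\,+\,\deg f^*K_X .
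\]
Consequently
\[
\pconngenus(X)\ \ge\ (n-1)p-(n-2),
\]
and this last inequality is strict when $X$ is of general type.
\end{theoremalpha}

\noi The idea is to estimate from both sides the number of sections of the normal sheaf $N$ of $f$, which has rank $r=n-1$. Since $p$ points of the curve can be moved independently, $h^0(N)\ge rp$. Since the curve still moves in all directions when a general divisor $D$ of degree $m\le p-1$ is held fixed, $N$ contains $\OO_C(D)^{\oplus r}$. If $m\le g$ this subsheaf has only $r$ independent sections. The remaining $r(p-1)$ must be accounted for by the quotient, which has finite length $\deg N-rm$. This is already the required inequality.

The first result of this kind was the bound $g\ge p$ of Arapura and Archava \cite{AA}, obtained from the Kodaira dimension of symmetric powers. The closest argument to ours, and the only earlier proof of Theorem \ref{ThmA} known to us, is that of \cite[\S 1]{CLM}. We keep its starting point. Lemma \ref{Eval.Lemma} below is the standard infinitesimal form of interpolation (compare \cite{ALY}), and it occurs in the proof of \cite[Lemma 1.1]{CLM}. The subsheaf $\OO_C(D)^{\oplus r}$ is a reformulation of the generic generation asserted in that lemma. From there, \cite{CLM} passes to the line bundle $L=\det(N/\text{torsion})$, bounds $h^0(L)$ by repeated use of the generic vanishing sequence of a linear series, and then treats special $L$ (by Clifford's theorem) and non-special $L$ separately. Our observation is that all these steps can be dropped if one counts sections of $N$ itself.

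Estimating $h^0$ by means of a subsheaf of full rank is a familiar device. In rank one our count is a variant of the classical proof of Clifford's inequality by general divisors \cite[Chapter 2, \S 3]{GH}. Its outcome resembles Xiao's Clifford theorem for semistable bundles \cite[Theorem 2.1]{BGN}, although stability plays no role here. Slopes of normal bundles of curves through general points are also studied, for sections of Fano fibrations, by Lehmann, Riedl and Tanimoto \cite{LRT}. None of these results is used below.

The whole proof is in \S 1, and \S 2 records some by-products. The results of \cite{CLM} on gonality, hypersurfaces and higher-dimensional families are not treated here.

\subsection*{Notation and Conventions}
(1). Varieties are irreducible. Except in Remark \ref{Char.Remark}, the ground field is $\CC$.

\noi (2). For a coherent sheaf $E$ on a smooth projective curve $C$, we write $E|_q$ for its fibre at $q$, and $\deg E=\chi(E)-\rank(E)\cdot\chi(\OO_C)$. The degree is additive in exact sequences, and $\deg E=h^0(E)$ when $E$ is a torsion sheaf.

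\section{Connecting genus}

In this section we prove an inequality valid for every $X$, Theorem \ref{Main.Thm}, from which Theorem \ref{ThmA} follows at once.

We adopt the set-up of \cite{CLM}. A \textit{family of curves} on $X$ is a pair of morphisms
\[
S\ \overset{\pi}{\longleftarrow}\ \CCC\ \overset{F}{\lra}\ X .
\]
Here $S$ is a smooth quasi-projective variety, $\pi$ is smooth and projective with fibres connected curves $C_t$ of genus $g$, and $f_t=F|_{C_t}$ is birational onto its image for general $t$. The family is \textit{$p$-connecting} when the induced map
\[
F^p:\ \CCC^p_{/S}=\CCC\times_S\cdots\times_S\CCC\ \lra\ X^p
\]
is dominant.\footnote{Such a family exists as soon as $p$ general points of $X$ lie on an irreducible curve of geometric genus $g$. Indeed, by stratifying the Hilbert scheme one puts the normalizations of all these curves into countably many families, and countably many proper subvarieties cannot cover a dense open subset of $X^p$.}

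Given a $p$-connecting family, generic smoothness provides a non-empty open set $U\subseteq\CCC^p_{/S}$ on which the differential of $F^p$ is surjective. We take $t\in S$ general enough that $U$ meets $C_t^p$ and $f_t$ is birational onto its image, and we write $f:C\lra X$ for $f_t$. The normal sheaf $N$ is defined by
\[
0\lra T_C\overset{df}{\lra} f^*T_X\lra N\lra 0 .
\]
It is locally free away from the finitely many zeros of $df$, and
\begin{equation}\label{Deg.N}
\rank N\,=\,n-1,\qquad \deg N\,=\,2g-2-\deg f^*K_X .
\end{equation}

\begin{lemma}\label{Eval.Lemma}
For $(q_1,\ldots,q_p)\in U\cap C^p$, the evaluation map
\[
H^0(C,N)\ \lra\ N|_{q_1}\oplus\cdots\oplus N|_{q_p}
\]
is surjective.
\end{lemma}

\begin{proof}
The differential $dF:T_\CCC|_C\lra f^*T_X$ induces a homomorphism
\[
T_tS\otimes\OO_C\ =\ \big(T_\CCC|_C\big)/T_C\ \lra\ N .
\]
So each $v\in T_tS$ gives a section of $N$, whose value at $q$ is the class of $dF(w)$ for any lift $w\in T_q\CCC$ of $v$. Now a tangent vector to $\CCC^p_{/S}$ at $(q_1,\ldots,q_p)$ is a tuple of vectors $w_i\in T_{q_i}\CCC$ lifting one and the same $v$. By the definition of $U$, this tuple can be chosen so that the $dF(w_i)$ take any prescribed values.
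\end{proof}

The main statement is the following.

\begin{theorem}\label{Main.Thm}
Let $X$ be arbitrary, let $f:C\lra X$ be a general member of a $p$-connecting family of genus $g$, and put $m=\min\{g,\,p-1\}$. Then
\begin{equation}\label{Main.Ineq}
2g-2-\deg f^*K_X\ \ge\ (n-1)(p-1+m).
\end{equation}
\end{theorem}

\noi Let us first see that this gives Theorem \ref{ThmA}. Put $e=\deg f^*K_X$. As $F$ is dominant, a general member of the family is not contained in any given effective divisor, and so meets it non-negatively. Hence $e\ge 0$ if $\kappa(X)\ge0$. If $X$ is of general type, then a positive multiple of $K_X$ is linearly equivalent to the sum of an ample and an effective divisor \cite[Corollary 2.2.7]{PAG}, and so $e>0$.

The right side of \eqref{Main.Ineq} is at least $2m$. Thus $e\ge 0$ forces $m<g$, and therefore $m=p-1$. Then \eqref{Main.Ineq} is the first inequality of Theorem \ref{ThmA}. Rewriting it as
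\[
g\ \ge\ (n-1)p-(n-2)+\tfrac{1}{2}e
\]
gives the other two assertions.

\begin{proof}[Proof of Theorem \ref{Main.Thm}]
Set $r=n-1$ and choose a general point $(q_1,\ldots,q_p)$ of $C^p$. Then the $q_i$ are distinct, $N$ is free of rank $r$ near each of them, and Lemma \ref{Eval.Lemma} applies. Put
\[
D\ =\ q_1+\cdots+q_m .
\]
Vanishing at a general point imposes one condition on any non-zero space of holomorphic $1$-forms. Since $m\le g$, it follows that $h^0(K_C-D)=g-m$, and so $h^0(\OO_C(D))=1$ by Riemann--Roch.

Since $m<p$, the Lemma supplies $r$ sections of $N$ that vanish on $D$ and whose values form a basis of $N|_{q_p}$. They define a homomorphism $\OO_C(D)^{\oplus r}\lra N$ which is an isomorphism near $q_p$. Its source being torsion-free, we get an exact sequence
\[
0\lra\OO_C(D)^{\oplus r}\lra N\lra\tau\lra 0,
\]
where $\tau$ is a torsion sheaf of degree $\deg N-rm$. The Lemma also shows that $h^0(N)\ge rp$. Therefore
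\[
rp\ \le\ h^0(N)\ \le\ r\cdot h^0(\OO_C(D))+h^0(\tau)\ =\ r+\deg N-rm .
\]
By \eqref{Deg.N}, this is \eqref{Main.Ineq}.
\end{proof}

\section{Coda: By-products of the argument}

We close with two remarks and an example, keeping the notation of \S 1.

\begin{remark}[\textbf{Slopes of quotients}]
Let $Q$ be a non-zero locally free quotient of $N$. The surjectivity in Lemma \ref{Eval.Lemma} passes from $N$ to $Q$, so the proof of Theorem \ref{Main.Thm} can be repeated with $Q$ in place of $N$ and $r=\rank Q$. It gives
\[
\deg Q\ \ge\ (p-1+m)\cdot\rank Q .
\]
In particular, if $\kappa(X)\ge 0$ then every such quotient has slope at least $2(p-1)$. It also follows that when equality holds in \eqref{Main.Ineq}, the sheaf $N$ is torsion-free and semistable. \qed
\end{remark}

\begin{remark}[\textbf{Positive characteristic}]\label{Char.Remark}
The proof of Theorem \ref{Main.Thm} used characteristic zero only to know that $U$ is non-empty. The theorem therefore holds over any algebraically closed field, provided that $F^p$ is dominant and separable. By contrast, the description of the generic vanishing sequence used in \cite{CLM} can fail in positive characteristic. \qed
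\end{remark}

\begin{example}[\textbf{Sharpness}]
Equality occurs in \eqref{Main.Ineq} for both values of the minimum defining $m$. Smooth plane curves of degree $d$ pass through $p=d(d+3)/2$ general points. Here $m=g=(d-1)(d-2)/2$, and both sides equal $d^2$.

For the other value, take the double cover $X$ of $\PP^3$ branched over a smooth surface of degree $2b\ge 8$. As shown in \cite[Example 1.6]{CLM}, the preimages of general rational curves of degree $d\ge3$ form a family with
\[
p=2d,\qquad g=bd-1,\qquad \deg f^*K_X=2d(b-4).
\]
Here $m=p-1$, and both sides of \eqref{Main.Ineq} equal $8d-4$. \qed
\end{example}

\begin{thebibliography}{CLM}

\bibitem[AA]{AA} D.~Arapura and S.~Archava, \textit{Kodaira dimension of symmetric powers}, Proc. Amer. Math. Soc. \textbf{131} (2003), 1369--1372.

\bibitem[ALY]{ALY} A.~Atanasov, E.~Larson and D.~Yang, \textit{Interpolation for normal bundles of general curves}, Mem. Amer. Math. Soc. \textbf{257} (2019), no.~1234.

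\bibitem[BGN]{BGN} L.~Brambila-Paz, I.~Grzegorczyk and P.~E.~Newstead, \textit{Geography of Brill--Noether loci for small slopes}, J. Algebraic Geom. \textbf{6} (1997), 645--669.

\bibitem[CLM]{CLM} N.~Chen, R.~Lazarsfeld and F.~Moretti, \textit{Connecting families of curves}, arXiv:2609.20716 (2026).

\bibitem[GH]{GH} P.~Griffiths and J.~Harris, \textit{Principles of Algebraic Geometry}, Wiley, New York, 1978.

\bibitem[Laz]{PAG} R.~Lazarsfeld, \textit{Positivity in Algebraic Geometry I}, Springer, Berlin, 2004.

\bibitem[LRT]{LRT} B.~Lehmann, E.~Riedl and S.~Tanimoto, \textit{Non-free sections of Fano fibrations}, arXiv:2301.01695.

\end{thebibliography}

\end{document}
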